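\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\defa}{def}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thme}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rmq}{\smallskip\noindent\textbf{Remark.} }
\newcommand{\co}{\mathcal{O}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kc}{\mathfrak{C}^{\lambda}}
\newcommand{\X}{X_{\gamma}^{\lambda}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tO}{\tilde{\mathcal{O}}}

\begin{document}
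\title[Dimension of affine Springer fibers for groups]{A short proof of the dimension formula for affine Springer fibers for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{center}\textbf{Abstract:}\end{center}
We give a short local proof of the dimension formula of Bouthier and Chi for the group version of affine Springer fibers. The new part is the upper bound. Steinberg's presentation of the group forces the generic tangent space of every subvariety to be isotropic for a residue pairing, and the bound follows by computing the index of one lattice in another. As in earlier proofs, the lower bound comes from an orbit of the centralizer.

\begin{center}\textbf{R\'esum\'e:}\end{center}
Nous donnons une preuve courte et locale de la formule de dimension de Bouthier et Chi. La majoration provient de l'isotropie des espaces tangents g\'en\'eriques pour un accouplement r\'esidu, que l'on d\'eduit de la pr\'esentation de Steinberg. La minoration est fournie par une orbite du centralisateur.

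\section*{Introduction}

Fix an algebraically closed field $k$ and a semisimple, simply connected $k$-group $G$ of rank $r$, with Lie algebra $\kg$, Borel pair $(B,T)$ and Weyl group $W$. Put $F=k((\pi))$, $\co=k[[\pi]]$ and $K=G(\co)$. The affine Springer fibers attached to elements of $\kg(F)$ go back to Kazhdan and Lusztig \cite{KL}, whose conjecture on their dimension was settled by Bezrukavnikov \cite{B}. Their analogues for groups, studied by Kottwitz and Viehmann \cite{KV}, are the locally closed subsets
\[
\X=\{g\in G(F)/K \mid g^{-1}\g g\in K\pi^{\la}K\}
\]
of the affine Grassmannian, with their reduced structure. Here $\la$ is a dominant cocharacter and $\g\in G(F)$ is regular semisimple. Let $S$ be the centralizer of $\g$ and $\ks\subset\kg(F)$ its Lie algebra. Let $\rho$ be half the sum of the positive roots, and set
\[
\delta(\g)=\val\det\bigl(1-\Ad(\g)\mid \kg(F)/\ks\bigr),\qquad \defa(\g)=r-\operatorname{rk}_{F}S,
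\]
where $\operatorname{rk}_F$ is the split rank. We give a new proof of the main theorem of Bouthier \cite{Bo}.

\begin{thme}\label{main}
Suppose that $|W|$ is invertible in $k$. For every regular semisimple $\g\in G(F)$ and every dominant $\la$:
\begin{enumerate}
\item $\X$ is a scheme, locally of finite type over $k$;
\item if it is nonempty, then $\dim\X=\langle\rho,\la\rangle+\frac12[\delta(\g)-\defa(\g)]$.
\end{enumerate}
\end{thme}

The assumption on $k$ is made in \cite[\S2.3]{Bo} and in the later treatments \cite{C1,He}, and we keep it throughout. Some assumption is necessary. In characteristic $2$, the element $\g=\left(\begin{smallmatrix}\pi&1\\1&0\end{smallmatrix}\right)$ of $SL_2(\co)$ has $\delta(\g)=2$ and $\defa(\g)=1$, so for $\la=0$ the formula would give $\frac12$.

Bouthier uses the Vinberg semigroup to define a regular open subset of $\X$, whose dimension can be computed. The difficulty is to show that the rest of $\X$ is no larger, since the regular subset need not be dense. The original argument for this had gaps, discussed in the introduction of \cite{C1}. Bouthier and Chi \cite{BC,C2} completed the proof by a global argument with the Hitchin--Frenkel--Ng\^o fibration. He \cite{He} later gave a local proof, which reduces the formula to those for affine Deligne--Lusztig varieties and for affine Springer fibers of Levi subgroups. These works also obtain results that we do not consider, such as equidimensionality and the case of mixed characteristic.

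Here we bound the dimension of an arbitrary subvariety $Y\subset\X$ directly, by showing that its generic tangent space is isotropic for the pairing $\Res(x,\Ad(\g)x'-x')$. In this formula $(\ ,\ )$ is a nondegenerate invariant symmetric form on $\kg$, and $\Res$ is the coefficient of $\pi^{-1}$. Isotropy follows at once from the next statement, in which neither $\g$ nor $\la$ appears.

\begin{thme}\label{split}
Let $E\supset k$ be a field, and let $D,D'$ be $k$-derivations of $E$, acting on $E((\pi))$ coefficient by coefficient. There is a function $\sigma:G(E((\pi)))\to E$, vanishing on $G(F)$ and on $G(E[[\pi]])$, such that
\[
\sigma(gh)-\sigma(g)-\sigma(h)=\Res\bigl(g^{-1}Dg,\ (D'h)h^{-1}\bigr)\quad\text{for all } g,h.
\]
\end{thme}

All pairs $(\g,\la)$ are then treated at once. We use no earlier dimension formula, not even Bezrukavnikov's or that of Mirkovi\'c and Vilonen. Nor do we need the Vinberg semigroup, a reduction to Levi subgroups, or a global moduli space. Besides the basic structure theory of $G$ and of its affine Grassmannian, we quote three classical results: Steinberg's presentation, the separation of semisimple classes by the fundamental characters, and the vanishing of $H^1$ for tori over $F$.

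Several ideas come from elsewhere. Isotropy is a classical tool for Springer fibers \cite[\S3.3]{CG} and for the global nilpotent cone \cite{La}, and homogeneous affine Springer fibers are realized as Lagrangians in \cite{BBMY}. The right-hand side in Theorem \ref{split} is an algebraic version of the Polyakov--Wiegmann cocycle \cite{PW}, and our pairing is related to the two-form on conjugacy classes of \cite{AMM}. We are not aware of an earlier proof of Theorem \ref{main} along these lines. The lower bound is a condensed form of the known one: it uses Bouthier's extension of the Steinberg section \cite{Bo}, written without the semigroup, and a computation modelled on \cite{B,N,C2}. The proof of (1) adapts an argument of \cite{KL}.

The first two sections contain the group theory. Section 1 deals with lattices in $\ks$ and with the Steinberg section, and Section 2 proves Theorem \ref{split}. In Section 3 we prove that $\X$ is locally of finite type and describe its tangent vectors. Section 4 gives the two inequalities.

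\section{The centralizer and the Steinberg section}

We write $R$ for the set of roots, $\kt$ for the Lie algebra of $T$, and $g\cdot x$ or simply $gx$ for $\Ad(g)x$. Since $|W|$ is invertible in $k$, the characteristic is zero or very good. Hence the roots span $\kt^*$, and $\kg$ has a nondegenerate $G$-invariant symmetric bilinear form \cite[I.5]{SS}, which we fix. Two weight spaces of $T$ in $\kg$ are orthogonal unless their weights are opposite. In particular the form is nondegenerate on $\kt$.

For a field $E\supset k$, put $F_E=E((\pi))$, $\co_E=E[[\pi]]$ and $K_E=G(\co_E)$. All valuations are normalized by $\val(\pi)=1$.

\subsection{Reminders on lattices}
Let $Q$ be a finite-dimensional $F_E$-vector space with a nondegenerate symmetric form. For an $\co_E$-lattice $\Lambda\subset Q$ with basis $(b_i)$, set
\[
v(\Lambda)=\tfrac12\val\det\bigl((b_i,b_j)\bigr),\qquad
\Lambda^{\vee}=\{x\mid (x,\Lambda)\subset\co_E\}=\{x\mid\Res(x,\Lambda)=0\}.
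\]
Then $\Lambda^{\vee\vee}=\Lambda$. For a sublattice $\Lambda'\subset\Lambda$ and $\phi\in GL(Q)$, we have
\[
\dim_E\Lambda/\Lambda'=v(\Lambda')-v(\Lambda),\qquad
v(\phi\Lambda)=v(\Lambda)+\val\det\phi,\qquad
v(\Lambda^\vee)=-v(\Lambda).
\]

\begin{lem}\label{lattice}
Let $Q=Q_1\oplus Q_2$ be an orthogonal decomposition, with projections $p_1,p_2$.
\begin{enumerate}
\item We have $v(\Lambda)=v(Q_1\cap\Lambda)+v(p_2\Lambda)$.
\item If $\Lambda=\Lambda^\vee$, then $Q_i\cap\Lambda$ and $p_i\Lambda$ are dual lattices in $Q_i$, and $v(Q_1\cap\Lambda)=v(Q_2\cap\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend a basis of $Q_1\cap\Lambda$ to a basis of $\Lambda$. Replacing the added vectors by their images under $p_2$ is a unitriangular change of basis of $Q$, which gives (1). For $x\in Q_i$ we have $(x,\Lambda)=(x,p_i\Lambda)$, which gives the duality in (2). The last equality then follows from (1) and $v(\Lambda)=0$.
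\end{proof}

\subsection{The centralizer of $\g$}\label{cent}
As $G$ is simply connected, $S$ is a maximal torus of $G_F$ \cite[II.3.9]{SS}. There is an orthogonal decomposition
\[
\kg(F)=\ks\oplus\km,\qquad \ks=\ker(\g-1),\quad \km=(\g-1)\kg(F),
\]
with projections $p_{\ks},p_{\km}$. The determinant of $\g-1$ on $\km$ has valuation $\delta(\g)$.

Since $G$ is split, the Galois group of $F$ acts on $X_*(S)$ through the Weyl group. The degree $n$ of the splitting field $\tF$ of $S$ is therefore invertible in $k$. Thus $\tF=k((\varpi))$ with $\varpi^n=\pi$, and its Galois group $\Gamma$ is generated by $\theta:\varpi\mapsto\zeta\varpi$, for a primitive $n$-th root of unity $\zeta$. Put $\tO=k[[\varpi]]$.

Choose $g_0\in G(\tF)$ with $g_0Tg_0^{-1}=S$. It identifies the roots and cocharacters of $S$ with those of $T$, and it identifies $\ks\otimes_F\tF$ isometrically with $\kt\otimes_k\tF$. On the latter, $\theta$ acts as $w\otimes\theta$ for some $w\in W$ with $w^n=1$. For a lattice $\Lambda\subset\ks$, the number $v(\Lambda)$ is the valuation of the determinant of a basis of $\Lambda$ with respect to a $k$-basis of $\kt$. Consider the lattice
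\[
\ks_0=(\kt\otimes_k\tO)^{\Gamma}=\{\tau\in\ks\mid \val\alpha(\tau)\geq0\text{ for all }\alpha\in R\}.
\]
When working over $E$, we keep the letters $\ks,\km,\ks_0$ for the extensions of scalars to $F_E$ or $\co_E$. Both descriptions of $\ks_0$ remain valid, with $E[[\varpi]]$ in place of $\tO$.

\begin{lem}\label{defect}
Let $g\in G(F_E)$ and $L=g\cdot\kg(\co_E)$. Then $L$ is self-dual, $\ks\cap L\subset\ks_0$, and
\[
\dim_E\ks_0/(\ks\cap L)=v(\ks\cap L)-\tfrac12\defa(\g).
\]
\end{lem}

\begin{proof}
Self-duality follows from the invariance of the form. If $\tau\in\ks\cap L$, then $\ad\tau$ preserves $L$, so its eigenvalues $\alpha(\tau)$ are integral. It remains to see that $v(\ks_0)=\frac12\defa(\g)$.

Take a basis $(f_j)$ of $\kt$ with $wf_j=\zeta^{-m_j}f_j$ and $0\leq m_j<n$. The vectors $\varpi^{m_j}f_j$ form a basis of $\ks_0$, so $v(\ks_0)=\sum m_j/n$. Since $n$ is invertible in $k$, we have $\dim\kt^w=\operatorname{rk}X_*(T)^w$, so exactly $\defa(\g)$ of the $m_j$ are nonzero. Since $w$ is an isometry, the multiset of nonzero $m_j$ is stable under $m\mapsto n-m$. Their sum is therefore $\frac n2\defa(\g)$.
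\end{proof}

\subsection{The translated Steinberg section}
Let $\alpha_i$ be the simple roots and $\omega_i$ the fundamental weights, numbered so that the heights $\langle\omega_i,\rho^\vee\rangle$ are nondecreasing. Let $\chi_i$ be the character of the irreducible representation $V_{\omega_i}$, and put $\chi=(\chi_1,\dots,\chi_r)$. Over an algebraically closed field, two elements have the same image under $\chi$ if and only if their semisimple parts are conjugate \cite[\S6]{S1}.

For $h\in G(F)$, let $d\chi_h:\kg(F)\to F^r$ be the differential at $1$ of $y\mapsto\chi(yh)$. Let $w_0$ be the longest element of $W$, and set
\[
l_i=\langle\omega_i,-w_0\la\rangle,\qquad \kc=\bigoplus_{i=1}^r\pi^{-l_i}\co\subset F^r.
\]
Note that $\sum l_i=\langle\rho,\la\rangle$.

\begin{lem}\label{jacobian}
The map $d\chi_\g$ vanishes on $\km$ and restricts to an isomorphism $\ks\to F^r$. The preimage $\Lambda_\g\subset\ks$ of $\kc$ satisfies $v(\Lambda_\g)=-\langle\rho,\la\rangle-\frac12\delta(\g)$.
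\end{lem}

\begin{proof}
The vanishing on $\km$ is obtained by differentiating $\chi(y\g y^{-1})=\chi(\g)$. Compute the Jacobian of $\chi|_T$ in $\mathbb{Z}[X^*(T)]$, using the invariant vector fields given by the simple coroots. It is anti-invariant under $W$, its weights are $\leq\rho$, and $e^\rho$ occurs with coefficient $1$. It is therefore the Weyl denominator (see also \cite[\S8]{S1}), whose square is $\pm\prod_{\alpha\in R}(1-e^\alpha)$. So the determinant of $d\chi_\g|_{\ks}$, in a $k$-basis of $\kt$, has valuation $\frac12\delta(\g)$. The lemma follows.
\end{proof}

Fix Chevalley parametrizations $x_\alpha$ of the root subgroups, and put
\[
n_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a),\qquad t_\alpha(a)=n_\alpha(a)n_\alpha(1)^{-1}.
\]
Thus $n_\alpha(a)$ represents the reflection attached to $\alpha$, and $t_\alpha(a)=\alpha^\vee(a)$.

\begin{prop}\label{section}
If $\X$ is nonempty, then $\g$ is conjugate under $G(F)$ to an element $h\in K\pi^\la K$ such that $d\chi_h(\kg(\co))\supset\kc$.
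\end{prop}

\begin{proof}
For $a\in\co^r$, consider
\[
\epsilon(a)=\prod_{j=1}^r x_{\alpha_j}(a_j)n_{\alpha_j}(1)\in K,\qquad h(a)=\epsilon(a)\pi^{w_0\la}\in K\pi^\la K.
\]
We compute the trace of $h(a)$ on $V_{\omega_i}$ as in \cite[\S7]{S1}. Let $\mu=\sum m_j\omega_j$ be a weight of $V_{\omega_i}$. The $j$-th factor of $\epsilon(a)$ sends a vector of weight $\mu$ to $\sum_{q\geq0}a_j^qy_q$, where $y_q$ has weight $\mu+(q-m_j)\alpha_j$ and does not depend on $a$. The simple roots are linearly independent, so a term contributes to the trace only if every factor preserves the weight. This forces $q=m_j\geq 0$ for each $j$. Hence
\[
\pi^{l_i}\chi_i(h(a))=\sum_{\mu\leq\omega_i,\ \mu\text{ dominant}}b_{i,\mu}\,\pi^{\langle\omega_i-\mu,-w_0\la\rangle}a_1^{m_1}\cdots a_r^{m_r},\qquad b_{i,\mu}\in k.
\]
The exponents of $\pi$ are nonnegative. We have $b_{i,\omega_i}=\pm1$, because a highest weight vector is fixed by the factors with $j\neq i$ and generates the standard representation of the $i$-th $SL_2$. If $\mu<\omega_i$ is dominant and $m_j>0$, then $\omega_j$ has smaller height than $\omega_i$, so $j<i$. Therefore
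\[
\pi^{l_i}\chi_i(h(a))=\pm a_i+P_i(a_1,\dots,a_{i-1}),
\]
where $P_i$ has coefficients in $\co$. It follows that $a\mapsto\chi(h(a))$ maps $\co^r$ onto $\kc$, and so does its differential at every $a\in\co^r$. The vectors $(\partial h/\partial a_j)h^{-1}=(\partial\epsilon/\partial a_j)\epsilon^{-1}$ lie in $\kg(\co)$, whence $d\chi_{h(a)}(\kg(\co))\supset\kc$.

The matrix of an element of $K\pi^\la K=K\pi^{w_0\la}K$ on $V_{\omega_i}$ has entries in $\pi^{-l_i}\co$. As $\X$ is nonempty, we get $\chi(\g)\in\kc$, so $\chi(\g)=\chi(h)$ for some $h=h(a)$. Over $\bar F$, the semisimple part of $h$ is conjugate to $\g$. Its centralizer is then a torus, so $h$ itself is semisimple. The elements conjugating $h$ to $\g$ thus form an $S$-torsor over $F$. This torsor is trivial, because $H^1$ vanishes for every torus over a complete discretely valued field with algebraically closed residue field \cite[X, \S7]{Se}.
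\end{proof}

\section{Properties of the residue cocycle}

\subsection{A central extension}
Let $E,D,D'$ be as in Theorem \ref{split}. For $g\in G(F_E)$, the logarithmic derivatives $g^{-1}Dg$ and $(Dg)g^{-1}$ belong to $\kg(F_E)$. They can be computed in any faithful representation of $G$ over $k$. Since $D\pi=0$, we have
\begin{equation}\label{dlog}
a^{-1}Da\in\co_E\quad\text{for all }a\in F_E^\times,
\end{equation}
and likewise for $D'$. Put $c(g,h)=\Res(g^{-1}Dg,(D'h)h^{-1})$. By the Leibniz rule and the invariance of the form, both $c(f,g)+c(fg,h)$ and $c(f,gh)+c(g,h)$ are equal to
\[
c(f,g)+c(g,h)+\Res\bigl(f^{-1}Df,\ g\cdot((D'h)h^{-1})\bigr).
\]
So $\hat G=G(F_E)\times E$ is a group for the law $(g,a)(h,b)=(gh,a+b+c(g,h))$. Write $[g]=(g,0)$, so that $[g][h]=[gh]$ whenever $c(g,h)=0$. We shall split this extension by means of Steinberg's presentation \cite[\S6, Theorem 8]{S2}.

\begin{thm}[Steinberg]\label{presentation}
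Over any extension field of $k$, the group of points of the simply connected group $G$ is generated by the $x_\alpha(a)$, with the following defining relations:
\begin{itemize}
\item[(A)] $x_\alpha(a)x_\alpha(b)=x_\alpha(a+b)$;
\item[(B)] Chevalley's formula for the commutator of $x_\alpha(a)$ and $x_\beta(b)$, for $\beta\neq\pm\alpha$;
\item[(B$'$)] $n_\alpha(a)x_\alpha(b)=x_{-\alpha}(-a^{-2}b)n_\alpha(a)$, for $a\neq0$;
\item[(C)] $t_\alpha(a)t_\alpha(b)=t_\alpha(ab)$, for $a,b\neq0$.
\end{itemize}
Here $n_\alpha(a)$ and $t_\alpha(a)$ stand for the words that define them.
\end{thm}

\subsection{The splitting}
\begin{proof}[Proof of Theorem \ref{split}]
We check that the elements $[x_\alpha(a)]$ satisfy the relations of Theorem \ref{presentation}.

Each relation (A) or (B) takes place in the unipotent radical $U'$ of some Borel subgroup containing $T$. The Lie algebra of $U'$ is isotropic, so $c$ vanishes on $U'(F_E)\times U'(F_E)$ and these relations lift.

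Let $N$ be the normalizer of $T$. An element $\nu$ of $N(F_E)=N(k)T(F_E)$ has its logarithmic derivatives in $\kt(\co_E)$, by \eqref{dlog}. As $\kt$ is orthogonal to the root spaces, we obtain
\begin{equation}\label{normalizer}
c(\nu,\nu')=c(\nu,x_\alpha(b))=c(x_\alpha(b),\nu)=0\qquad(\nu,\nu'\in N(F_E)).
\end{equation}
With $e_\alpha=dx_\alpha(1)\in\kg$, formula \eqref{dlog} also gives
\[
c\bigl(x_\alpha(a),x_{-\alpha}(-a^{-1})\bigr)=(e_\alpha,e_{-\alpha})\Res\Bigl(\frac{Da}{a}\,\frac{D'a}{a}\Bigr)=0.
\]
Thus $[x_\alpha(a)][x_{-\alpha}(-a^{-1})]=[n_\alpha(a)x_\alpha(-a)]=[n_\alpha(a)][x_\alpha(a)]^{-1}$. In other words, the word defining $n_\alpha(a)$ takes the value $[n_\alpha(a)]$ in $\hat G$. Relations (B$'$) and (C) now lift by \eqref{normalizer}.

We obtain a homomorphism $G(F_E)\to\hat G$ of the form $g\mapsto(g,\sigma(g))$, with $\sigma(x_\alpha(a))=0$. This gives the required identity for $\sigma$. On each of the subgroups $G(F)$ and $K_E$ the cocycle $c$ vanishes, so $\sigma$ is additive there. Both subgroups are generated by the elements $x_\alpha(a)$ that they contain. For $K_E$, this is because the kernel of $K_E\to G(E)$ lies in the $\co_E$-points of the big cell, and $T(\co_E)$ is generated by the $t_\alpha(a)$ with $a\in\co_E^\times$. Hence $\sigma$ vanishes on both.
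\end{proof}

\section{Affine Springer fibers and their tangent vectors}

\subsection{The affine Grassmannian and local finiteness}
The affine Grassmannian $\Gr$ is an increasing union of projective $k$-schemes, and the projection from the loop group to $\Gr$ has sections locally for the Zariski topology \cite{Fa}. Call a subset of $G(\tF)$ \emph{bounded} if its matrix entries in a faithful representation have valuations bounded below. A bounded subset of $G(F)$ maps into one of these projective schemes. The valuation of a vector of $\kg(\tF)$ or of $\kg(E((\varpi)))$ is the minimum of the valuations of its coordinates in a basis of $\kg$.

For each $\alpha\in R$, let $\xi_\alpha=g_0\cdot e_\alpha\in\kg(\tF)$. It is a root vector for $S$.

\begin{prop}\label{finite}
The reduced ind-scheme $\X$ is an increasing union of open quasi-projective subvarieties.
\end{prop}

\begin{proof}
For an integer $m$, let $\Omega_m\subset\Gr$ be defined by the conditions $\val(g^{-1}\cdot\xi_\alpha)<m$ for all $\alpha\in R$. These conditions are open, since each asks that certain coefficients do not all vanish. The $\Omega_m$ increase and cover $\Gr$. It is enough to show that the elements $g$ with $gK\in\X\cap\Omega_m$ form a bounded set.

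Let $U$ be the unipotent radical of $B$, and put $\g_0=g_0^{-1}\g g_0\in T(\tF)$. By the Iwasawa decomposition, write $g=g_0tu\kappa$ with $t\in T(\tF)$, $u\in U(\tF)$ and $\kappa\in G(\tO)$. As $g^{-1}\g g\in K\pi^\la K$, the element $u^{-1}\g_0u\g_0^{-1}$ stays bounded. The map $u\mapsto u^{-1}\g_0u\g_0^{-1}$ is an automorphism of the variety $U_{\tF}$: in root coordinates ordered by height, it is triangular with diagonal coefficients $\alpha(\g_0)-1\neq0$. So $u$ stays bounded. Finally,
\[
g^{-1}\cdot\xi_\alpha=\alpha(t)^{-1}(u\kappa)^{-1}\cdot e_\alpha,
\]
so the condition $gK\in\Omega_m$ bounds $\val\alpha(t)$ from below for every root $\alpha$. Since $R=-R$ and $G$ is semisimple, $t$ stays bounded as well.
\end{proof}

\subsection{Tangent vectors at a generic point}\label{generic}
Let $Y\subset\X$ be an integral locally closed subvariety, and let $E=k(Y)$. Lift the generic point of $Y$ to $g\in G(F_E)$, and put $h=g^{-1}\g g$. The $E$-point of $\Gr$ defined by $h$ lies in the Schubert cell indexed by $\la$. So $h\in K_E\pi^\la K_E$, by the Cartan decomposition of $G(F_E)$. After multiplying $g$ on the right by an element of $K_E$, we may assume that
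\begin{equation}\label{relation}
\g g=gh,\qquad h=\kappa\pi^\la,\qquad\kappa\in K_E.
\end{equation}
Define a lattice and an $E$-vector subspace of $\kg(F_E)$ by
\[
L=g\cdot\kg(\co_E),\qquad V=\{(Dg)g^{-1}\mid D\in\Der_k(E)\}.
\]

\begin{prop}\label{tangent}
The following properties hold.
\begin{enumerate}
\item $\dim_EV=\dim Y$ and $V\cap L=0$.
\item $(\g-1)V\subset L$.
\item $\Res(x,(\g-1)x')=0$ for all $x,x'\in V$.
\item $V\cap(\ks+L)\subset\ks_0+L$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x=(Dg)g^{-1}$ and $x'=(D'g)g^{-1}$.

(1) The homomorphism $1+\varepsilon D:E\to E[\varepsilon]/(\varepsilon^2)$ defines a tangent vector to $Y$, whose image in $\Gr$ is represented by $g(1+\varepsilon g^{-1}Dg)$. If $x\in L$, this image is the zero tangent vector. Since $Y\to\Gr$ is an immersion, we then have $D=0$. Moreover $\dim_E\Der_k(E)=\dim Y$, because $k$ is perfect.

(2) The derivation $D'$ kills $\g$ and $\pi^\la$. Differentiating \eqref{relation} gives
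\[
(\g-1)x'=g\cdot\bigl((D'h)h^{-1}\bigr)=g\cdot\bigl((D'\kappa)\kappa^{-1}\bigr)\in L.
\]

(3) The same formula and Theorem \ref{split} give
\[
\Res(x,(\g-1)x')=c(g,h)=\sigma(\g g)-\sigma(g)-\sigma(\kappa\pi^\la).
\]
The cocycle $c$ vanishes when one of its arguments lies in $G(F)$. So $\sigma$ is invariant under left and right translation by $G(F)$. Hence $\sigma(\g g)=\sigma(g)$ and $\sigma(\kappa\pi^\la)=\sigma(\kappa)=0$.

(4) Suppose that $x=\tau+l$ with $\tau\in\ks$ and $l\in L$. Let $D$ act on $E((\varpi))$ coefficient by coefficient, so that $D\xi_\alpha=0$. The nonzero vector $y=g^{-1}\cdot\xi_\alpha$ satisfies
\[
Dy=-g^{-1}\cdot[x,\xi_\alpha]=-\alpha(\tau)y-[g^{-1}\cdot l,\,y].
\]
Both $Dy$ and $[g^{-1}\cdot l,y]$ have valuation at least $\val(y)$, the latter because $g^{-1}\cdot l\in\kg(\co_E)$. Hence $\val\alpha(\tau)\geq0$ for every $\alpha$, that is, $\tau\in\ks_0$.
\end{proof}

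\section{Proof of the main theorem}

Part (1) of Theorem \ref{main} is Proposition \ref{finite}. We now assume that $\X$ is nonempty and prove part (2).

\subsection{The upper bound}
Let $Y$, $E$, $L$ and $V$ be as in \S\ref{generic}. Dimensions of vector spaces are taken over $E$. Put $V_0=V\cap(\ks+L)$. By parts (1) and (4) of Proposition \ref{tangent}, $V_0$ injects into $(\ks_0+L)/L$. Lemma \ref{defect} therefore gives
\begin{equation}\label{first}
\dim V_0\leq v(\ks\cap L)-\tfrac12\defa(\g).
\end{equation}

To bound $V/V_0$, put $L'=L\cap\g^{-1}L$ and $A=(\g-1)(V+L')$. By Proposition \ref{tangent}(2),
\[
(\g-1)L'\ \subset\ A\ \subset\ \km\cap L.
\]
We claim that each of these two inclusions has codimension at least $\dim V/V_0$.

For the first, consider the map $\g-1:V\to A/(\g-1)L'$. Its kernel is $V\cap(\ks+L')$, which is contained in $V_0$.

For the second, we have $\Res(V,A)=0$. This follows from Proposition \ref{tangent}(3), together with the equality
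\[
(x,(\g-1)l)=-((\g-1)x,\g l)\in(L,L)\subset\co_E\qquad(x\in V,\ l\in L').
\]
So $x\mapsto\Res(x,\,\cdot\,)$ maps $V$ to the dual of $(\km\cap L)/A$. If $x$ is in the kernel, then $p_{\km}x\in p_{\km}L$ by Lemma \ref{lattice}(2), so $x\in V_0$. This proves the claim, and hence
\[
2\dim V/V_0\leq v\bigl((\g-1)L'\bigr)-v(\km\cap L).
\]

Let us compute the right-hand side. By \eqref{relation}, $g^{-1}\cdot L'=\kg(\co_E)\cap\pi^{-\la}\cdot\kg(\co_E)$. Thus
\[
v(L')=\dim L/L'=\sum_{\alpha>0}\langle\alpha,\la\rangle=2\langle\rho,\la\rangle.
\]
Since $\g$ acts trivially on $\ks$, we have $\ks\cap L'=\ks\cap L$. Lemma \ref{lattice} now gives
\[
v\bigl((\g-1)L'\bigr)=\delta(\g)+v(p_{\km}L')=\delta(\g)+2\langle\rho,\la\rangle-v(\ks\cap L),\qquad v(\km\cap L)=v(\ks\cap L).
\]
Therefore
\begin{equation}\label{second}
\dim V/V_0\leq\langle\rho,\la\rangle+\tfrac12\delta(\g)-v(\ks\cap L).
\end{equation}
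When we add \eqref{first} and \eqref{second}, the term $v(\ks\cap L)$ cancels, and we find
\[
\dim Y=\dim V\leq\langle\rho,\la\rangle+\tfrac12[\delta(\g)-\defa(\g)].
\]
As $Y$ was arbitrary, the same bound holds for $\dim\X$.

\subsection{End of the proof of Theorem \ref{main}}
It remains to find a subvariety of this dimension. Conjugating $\g$ by an element of $G(F)$ translates $\X$, and changes neither $\delta(\g)$ nor $\defa(\g)$. By Proposition \ref{section}, we may therefore assume that $\g\in K\pi^\la K$ and $d\chi_\g(L)\supset\kc$, where now $E=k$ and $L=\kg(\co)$.

Lemma \ref{jacobian} gives $p_{\ks}L\supset\Lambda_\g$. By Lemma \ref{lattice}(2),
\[
v(\ks\cap L)=-v(p_{\ks}L)\geq-v(\Lambda_\g)=\langle\rho,\la\rangle+\tfrac12\delta(\g).
\]
By Lemma \ref{defect}, the integer $d=\dim_k\ks_0/(\ks\cap L)$ thus satisfies
\[
d\geq\langle\rho,\la\rangle+\tfrac12[\delta(\g)-\defa(\g)].
\]

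The orbit of the base point of $\Gr$ under $S(F)$ lies in $\X$. We show that it contains a family of dimension $d$. Since $n$ is invertible in $k$, the trace $X_*(S)\otimes\tO\to\ks_0$ is surjective. So we can choose $\mu_j\in X_*(S)$ and $a_j\in\tO$, for $1\leq j\leq d$, such that the traces $\tau_j$ of the $\mu_j\otimes a_j$ give a basis of $\ks_0/(\ks\cap L)$. For $z$ in the open neighbourhood of $0\in\mathbb{A}^d$ where all the $1+z_ja_j$ are units of $\tO$, put
\[
s(z)=\prod_{j=1}^d\ \prod_{\eta\in\Gamma}(\eta\mu_j)\bigl(1+z_j\,\eta(a_j)\bigr).
\]
This product is $\Gamma$-invariant, so it defines a morphism to the loop group of $S$ over $F$. The morphism $z\mapsto s(z)K$ takes values in $\X$. Its differential at $0$ sends the coordinate vectors to the classes of the $\tau_j$ in $\kg(F)/L$, and these are linearly independent. The morphism is therefore unramified at $0$, hence quasi-finite near $0$. We conclude that $\dim\X\geq d$, which completes the proof. \qed

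\rmq The assumption on $|W|$ served only to ensure that the characteristic is zero or very good, and that $S$ splits over a tamely ramified extension of $F$. Theorem \ref{main} holds, with the same proof, whenever these two conditions are met.

\end{document}
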